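\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A nonlinear eigenvalue problem in every dimension]
{An elementary analysis of a nonlinear eigenvalue problem in every
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helffer, Robert and Wang proved that $-\Delta+(P(x)-\lambda)^2$, with $P$
a real elliptic polynomial of degree at least two, has a nonlinear
eigenvalue when the dimension is even. We give a short proof which needs
no pseudodifferential calculus and is valid in every dimension.
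\end{abstract}

\maketitle

\section{Introduction}

This note concerns the operators
\begin{equation}
L(\lambda)=-\Delta+(P(x)-\lambda)^2,\qquad \lambda\in\bC,
\end{equation}
attached to a real polynomial $P$ of degree $m$ on $\bR^n$. We call
$\lambda$ an \emph{eigenvalue} if
\begin{equation}\label{pb}
L(\lambda)v=0\quad\text{for some } v\in\mathcal S(\bR^n),\ v\neq0 .
\end{equation}
Eigenvalues are used to construct non analytic solutions for sums of
squares of vector fields. The problem is not selfadjoint, and the
difficulty is to show that there are any.

For $n=1$ and $P=x^m$, existence is due to Pham The Lai and Robert
\cite{PhRo} and to Christ \cite{Chr}. Chanillo, Helffer and Laptev
\cite{CHL} introduced a criterion based on Lidskii's theorem, and reached
$n=2,3$ for large $m$. Helffer, Robert and Wang \cite{HRW} combined this
criterion with the semiclassical calculus and treated all elliptic
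polynomials in even dimension. They conjectured that the parity of $n$ is
irrelevant. By computing further terms of the semiclassical expansion,
Aboud and Robert \cite{AbRo} confirmed this for $n=3$, and for certain
polynomials when $n=5,7$. We prove the following statement.

\begin{theorem}\label{main}
Let $n\ge1$, and let $P$ be a real polynomial on $\bR^n$ of degree
$m\ge2$ whose homogeneous part of degree $m$ vanishes only at the origin.
Then the problem \eqref{pb} has an eigenvalue.
\end{theorem}

For even $n$ this is Theorem 1.1 of \cite{HRW}. We have not found the
general odd-dimensional case in the literature. For homogeneous $P$, it is
known that the existence of an eigenvalue implies the conclusion below
(see \cite{CHL,HRW}), so the parity restriction disappears there too.

\begin{corollary}
If $P$ is a real homogeneous elliptic polynomial of degree $m\ge2$ on
$\bR^n$, then $-\Delta_x+(P(x)D_{y_1}-D_{y_2})^2$ is not analytic
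hypoelliptic at the origin of $\bR^{n+2}$.
\end{corollary}

The idea of the proof is as follows. After a dilation with small parameter
$h$, eigenvalues are detected by the zeros of a Fredholm determinant
$D_h(z)$, which is holomorphic in a fixed disc and bounded there by
$e^{Ch^{-n}}$. For \emph{real} $z$ the operator is selfadjoint, and the
limit of $h^n\log D_h(z)$ is given by the leading term of the heat trace
(Section~\ref{S2}). If there were no eigenvalue, this limit would be
analytic by Montel's theorem (Section~\ref{S3}). But it is singular at
$z=0$ (Section~\ref{S4}). Section~\ref{S5} compares this proof with the
earlier ones.

Several of these ideas have a history. The dilation is that of \cite{HRW}.
Christ \cite{Chr} argued in dimension one with the logarithm of a
zero-free Wronskian and its size on the real axis. The principle that a
singularity of a classical phase space integral forces the existence of
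complex spectrum comes from Sj\"ostrand's work on resonances \cite{Sj}.
Closest to our use of it is \cite[Section 4]{Ro}, where Robert applies
Montel's theorem to resolvent traces, computed by a parametrix, in order
to locate eigenvalues of $L(\lambda)+\eta^2$ for large $\eta$.

\section{The heat trace approach}\label{S2}

Let $p$ be the homogeneous part of degree $m$ of $P$. For $0<h\le1$ put
\[
\delta=h^{1/(m+1)},\qquad p_h(x)=\delta^mP(x/\delta),\qquad
L_h(z)=-h^2\Delta+(p_h-z)^2 ,
\]
and let $p_0=p$. A change of variables gives
\begin{equation}\label{scale}
L_h(z)u=0\iff L(\delta^{-m}z)v=0,\qquad v(x)=u(\delta x).
\end{equation}
The letters $c,C$ denote positive constants depending only on $P$. As
$h\to0$, $p_h\to p$ locally uniformly, and by ellipticity
$|p_h(x)|\ge2c|x|^m-C$ for $0\le h\le1$.

In the rest of this section $z$ is real. For $t>0$ set
\[
G_h(t,z)=\int_{\bR^n}e^{-t(p_h(x)-z)^2}\,dx .
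\]
We have $|p_h(x)-z|\ge c|x|^m$ outside a ball of radius $C(1+|z|)^{1/m}$.
Hence $G_h(t,z)\to G_0(t,z)$ by dominated convergence, and
\begin{equation}\label{G}
G_h(t,z)\le C(1+|z|)^{n/m}+Ct^{-n/(2m)},\qquad 0\le h\le1 .
\end{equation}

We realize $L_h(z)$ as the selfadjoint operator on $L^2(\bR^n)$ with form
domain $\mathcal Q=\{u\in H^1(\bR^n):|x|^mu\in L^2\}$. It has compact
resolvent, and its eigenvalues $\mu_\ell=\mu_\ell(h,z)$ are strictly
positive. The next lemma and its proof are classical: it consists of the
Golden--Thompson--Symanzik inequality and Weyl's law for the heat trace
\cite[Sections 9, 10]{Si1}.

\begin{lemma}\label{heat}
The quantity $(4\pi h^2t)^{n/2}\Tr e^{-tL_h(z)}$ is at most $G_h(t,z)$,
and tends to $G_0(t,z)$ as $h\to0$.
\end{lemma}

\begin{proof}
For a continuous potential $V\ge0$, the Feynman--Kac formula \cite{Si1}
states that
\begin{multline*}
(4\pi h^2t)^{n/2}\Tr e^{-t(-h^2\Delta+V)}\\
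=\int_{\bR^n}\mathbb E\,
\exp\Big(-t\int_0^1V(x+h\sqrt{2t}\,\beta_s)\,ds\Big)\,dx ,
\end{multline*}
where $(\beta_s)_{0\le s\le1}$ is the standard Brownian bridge in $\bR^n$.
Take $V=(p_h-z)^2$. Jensen's inequality in $s$, followed by a translation
in $x$, bounds the right side by $G_h(t,z)$. For every $x$ and every path,
the exponential tends to $e^{-t(p(x)-z)^2}$. By Fatou's lemma the lower
limit is therefore at least $G_0(t,z)=\lim G_h(t,z)$.
\end{proof}

We integrate the heat trace against the weight
\[
w(t)=e^{-t}\sum_{j\ge n}\frac{t^j}{j!},
\]
which satisfies $0<w(t)\le\min(1,t^n)$ and tends to $1$ at infinity. Put
\begin{equation}\label{defPhi}
\begin{split}
F_h(z)&=\int_0^\infty w(t)\Tr e^{-tL_h(z)}\,\frac{dt}t,\\
\Phi(z)&=\int_0^\infty w(t)\,t^{-n/2}G_0(t,z)\,\frac{dt}t .
\end{split}
\end{equation}
Since $m\ge2$, the function $w(t)t^{-1-n/2}(1+t^{-n/(2m)})$ is integrable.
By \eqref{G}, Lemma~\ref{heat} and dominated convergence, $\Phi$ is
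continuous and polynomially bounded on $\bR$, and
\begin{equation}\label{lim}
F_h(0)\le Ch^{-n},\qquad \lim_{h\to0}\,(4\pi h^2)^{n/2}F_h(z)=\Phi(z).
\end{equation}
The weight was chosen so that termwise integration gives
\begin{equation}\label{sum}
F_h(z)=\sum_\ell\sum_{j\ge n}\frac{(1+\mu_\ell)^{-j}}j
=-\sum_\ell\log E\Big(\frac1{1+\mu_\ell}\Big),
\end{equation}
where $E(s)=(1-s)\exp\big(\sum_{1\le j<n}s^j/j\big)$ is the Weierstrass
primary factor.

\section{The analyticity criterion}\label{S3}

Formula \eqref{sum} says that $e^{-F_h}$ is a determinant. We now extend
it to the complex disc $\Omega=\{|z|<1/5\}$. We write $\|\cdot\|_q$ for
the Schatten norms, and use four basic facts about the Fredholm
determinant \cite[Chapter 3]{Si2}. For $A$ of trace class, $\det(I+A)$
depends holomorphically on $A$, has modulus at most $e^{\|A\|_1}$,
vanishes exactly when $I+A$ is not invertible, and equals the product of
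the eigenvalues of $I+A$ when $A$ is selfadjoint.

\begin{lemma}\label{det}
For $0<h\le1$ there is a holomorphic function $D_h$ on $\Omega$ such that
\begin{itemize}
\item[(a)] $|D_h(z)|\le e^{Ch^{-n}}$ on $\Omega$;
\item[(b)] $D_h(z)=e^{-F_h(z)}$ for real $z\in\Omega$;
\item[(c)] if $D_h(z)=0$, then $\lambda=\delta^{-m}z$ is an eigenvalue of
\eqref{pb}.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $S=(I+L_h(0))^{-1/2}$ maps $L^2$ onto $\mathcal Q$, with
$\|S\|\le1$ and $\|p_hS\|\le1$. Keeping only $j=n$ in \eqref{sum}, we get
$\Tr S^{2n}\le nF_h(0)\le Ch^{-n}$. For $z\in\Omega$ the operator
$K(z)=2zSp_hS-z^2S^2$ has norm less than $1/2$, so we can define
\[
T(z)=S(I-K(z))^{-1}S .
\]
The sesquilinear form of $I+L_h(z)$, evaluated at $(Sf_1,Sf_2)$, is
$\langle(I-K(z))f_1,f_2\rangle$. Thus $T(z):L^2\to\mathcal Q$ is the
inverse of $I+L_h(z)$ in the sense of forms. We have $\|T(z)\|\le2$. By
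H\"older's inequality, $T$ is holomorphic for the norm $\|\cdot\|_n$, and
$\|T(z)\|_n^n\le2^n\Tr S^{2n}\le Ch^{-n}$.

Since $E(s)=1+s^nr(s)$ with $r$ entire, $E(T(z))-I$ is a holomorphic
family of trace class operators, with trace norm at most $Ch^{-n}$. Hence
\[
D_h(z)=\det E(T(z))
\]
is holomorphic and satisfies (a). For real $z$, $T(z)$ is selfadjoint with
eigenvalues $(1+\mu_\ell)^{-1}$, so (b) is \eqref{sum}.

If $D_h(z)=0$, then $I-T(z)$ is not invertible. As $T(z)$ is compact,
$T(z)u=u$ for some $u\ne0$, which means that $u\in\mathcal Q$ and
$L_h(z)u=0$. By \eqref{scale} we obtain $v\in\mathcal Q\setminus\{0\}$
with $\Delta v=Vv$, where $V=(P-\lambda)^2$.

The usual Agmon argument shows that $v\in\mathcal S$. Test the equation
against $\phi^2v$, with $\phi=\min(e^{|x|},M)$, and take real parts:
\[
\int|\nabla(\phi v)|^2+\int(\operatorname{Re}V)\,\phi^2|v|^2
=\int|\nabla\phi|^2|v|^2\le\int\phi^2|v|^2 .
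\]
Since $\operatorname{Re}V\ge2$ outside a ball, letting $M\to\infty$ gives
$e^{|x|}v\in L^2$. So $qv\in L^2$ for every polynomial $q$. The identity
$\Delta(qv)=(qV-\Delta q)v+2\operatorname{div}(v\nabla q)$ shows that if
all the $qv$ lie in $H^k$, then they all lie in $H^{k+1}$. Hence
$v\in\mathcal S$, which proves (c).
\end{proof}

\begin{corollary}[The analyticity criterion]\label{crit}
If \eqref{pb} has no eigenvalue, then $\Phi$ is real analytic near $0$.
\end{corollary}

\begin{proof}
By (c), $D_h$ has no zero in $\Omega$. By (b), it has a holomorphic
logarithm equal to $-F_h$ on $\Omega\cap\bR$. The functions
$\exp\big((4\pi h^2)^{n/2}\log D_h\big)$ are uniformly bounded on $\Omega$
by (a), and tend to $e^{-\Phi}$ on $\Omega\cap\bR$ by \eqref{lim}. By
Montel's theorem, the positive function $e^{-\Phi}$ is the restriction to
$\Omega\cap\bR$ of a holomorphic function.
\end{proof}

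\section{An application of the criterion: the singularity at the origin}
\label{S4}

\begin{proposition}\label{sing}
The function $\Phi$ is not $C^\infty$ in any neighborhood of $0$.
\end{proposition}

Together with Corollary~\ref{crit}, this proves Theorem~\ref{main}.

\begin{proof}[Proof of Proposition \ref{sing}]
Consider the entire function
\[
g(z)=\int_{\bR^n}e^{-(p(x)-z)^2}\,dx .
\]
It is positive on $\bR$ and tends to $0$ at one end of $\bR$ at least.
Indeed, if $\pm p\ge0$, then $g(z)\le e^{-z^2}g(0)$ for $\pm z\le0$. If
$p$ changes sign, then $n=1$, $m\ge3$ is odd, and $g(z)$ is a multiple of
$\int_\bR e^{-(y-z)^2}|y|^{1/m-1}dy$, which tends to $0$ at both ends.
So \emph{$g$ is not a polynomial}, and we can fix $k\ge2n$ with
$g^{(k)}(0)\ne0$.

The homogeneity of $p$ gives
\begin{equation}\label{hom}
G_0(t,z)=t^{-n/(2m)}g(\sqrt t\,z).
\end{equation}
If we differentiate $\Phi$ formally $k$ times at $0$, we thus find
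$g^{(k)}(0)$ times a divergent integral. To make this rigorous, we
convolve with $\gamma_\eps(z)=(\pi\eps)^{-1/2}e^{-z^2/\eps}$. The formula
for the convolution of two Gaussians gives
\begin{equation}\label{conv}
G_0(t,\cdot)*\gamma_\eps
=(1+\eps t)^{-1/2}\,G_0\Big(\frac t{1+\eps t},\,\cdot\Big).
\end{equation}
The bound \eqref{G} allows us to apply Fubini's theorem to
$\Phi*\gamma_\eps^{(k)}$. From \eqref{defPhi}, \eqref{conv} and
\eqref{hom} we obtain
\[
\big(\Phi*\gamma_\eps^{(k)}\big)(0)=g^{(k)}(0)\int_0^\infty
\frac{w(t)\,t^{-n/2}}{\sqrt{1+\eps t}}
\Big(\frac t{1+\eps t}\Big)^{(k-n/m)/2}\,\frac{dt}t .
\]
As $\eps\downarrow0$, the integral increases to
$\int_0^\infty w(t)\,t^{(k-n-n/m)/2}\,dt/t$. This is infinite, because
$k\ge2n$ and $w(t)\to1$ at infinity.

If $\Phi$ were smooth near $0$, the left side would stay bounded. Indeed,
take $\chi\in C_0^\infty(\bR)$ equal to $1$ near $0$ and such that
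$\chi\Phi$ is smooth. The contribution of $\chi\Phi$ is at most
$\sup|(\chi\Phi)^{(k)}|$ in modulus, and that of $(1-\chi)\Phi$ tends to
$0$ since $\Phi$ is polynomially bounded.
\end{proof}

\begin{remark}
The set of eigenvalues is in fact unbounded. Otherwise, by
Lemma~\ref{det}(c), the zeros of $D_h$ lie in a disc $|z|\le C\delta^m$.
The functions $C-(4\pi h^2)^{n/2}\log|D_h|$ are nonnegative on $\Omega$,
harmonic outside this disc, and converge at real points. By Harnack's
inequality, a subsequence tends to a nonnegative harmonic function $U$ on
$\Omega\setminus\{0\}$, equal to $C+\Phi$ at real points. By B\^ocher's
theorem, $U+a\log|z|$ extends harmonically to $\Omega$ for some constant
$a$. Since $\Phi$ is continuous, $a=0$ and $\Phi$ is analytic near $0$.
This contradicts Proposition~\ref{sing}.
\end{remark}

\section{Comparison with Helffer-Robert-Wang's results}\label{S5}

The proof in \cite{HRW} linearizes \eqref{pb} into a non selfadjoint
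$2\times2$ system. It shows that the entries are $h$-pseudodifferential
operators in weighted symbol classes, expands the trace of a $k$-th power,
evaluates the leading coefficient, and concludes by Lidskii's theorem. The
variant in \cite{AbRo} replaces the matrix calculus by a scalar parametrix
with estimates uniform in a complex parameter. The proof above uses none
of these steps. Its only asymptotic input is Lemma~\ref{heat}, which
concerns a selfadjoint Schr\"odinger operator. For complex $z$ it needs
only an upper bound, obtained from a Neumann series.

One can also see why parity no longer matters. For $p\ge0$, the leading
coefficient in \cite{HRW} is
\[
\iint\Big((p(x)+1+i|\xi|)^{-k}+(p(x)+1-i|\xi|)^{-k}\Big)\,dx\,d\xi ,
\]
and its two terms cancel when $n$ is odd. Up to a constant factor, the
integrand is the $k$-th derivative of $\log(|\xi|^2+(p(x)-z)^2)$ at
$z=-1$. That criterion therefore examines the classical limit outside the
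range of $p$, where the symbol is elliptic, as the symbolic calculus
requires. Lemma~\ref{heat} holds for all real $z$. This lets us examine
the limit on both sides of $z=0$, where it is singular in every dimension.

Finally, \cite{HRW} also contains results for
$-\Delta+(P-\lambda)^2+Q^2$, with $Q$ a second polynomial of degree $m$.
These are not covered by the present note.

\begin{thebibliography}{9}

\bibitem{AbRo} F. Aboud, D. Robert:
Asymptotic expansion for nonlinear eigenvalue problems.
J. Math. Pures Appl. 93, p.~149--162 (2010). arXiv:0903.0919.

\bibitem{CHL} S. Chanillo, B. Helffer, A. Laptev:
Nonlinear eigenvalues and analytic hypoellipticity.
J. Funct. Anal. 209, p.~425--443 (2004). arXiv:math/0211308.

\bibitem{Chr} M. Christ:
Some non-analytic-hypoelliptic sums of squares of vector fields.
Bull. Amer. Math. Soc. 26, p.~137--140 (1992).

\bibitem{HRW} B. Helffer, D. Robert, X.~P. Wang:
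Semiclassical analysis of a nonlinear eigenvalue problem and non analytic
hypoellipticity.
Algebra i Analiz 16 (2004). arXiv:math/0304201.

\bibitem{PhRo} Pham The Lai, D. Robert:
Sur un probl\`eme aux valeurs propres non lin\'eaire.
Israel J. Math. 36, p.~169--186 (1980).

\bibitem{Ro} D. Robert:
Non linear eigenvalue problems.
arXiv:math-ph/0412015 (2004).

\bibitem{Si1} B. Simon:
\emph{Functional integration and quantum physics}.
Academic Press (1979).

\bibitem{Si2} B. Simon:
\emph{Trace ideals and their applications}.
London Math. Soc. Lecture Note Series 35, Cambridge University Press
(1979).

\bibitem{Sj} J. Sj\"ostrand:
A trace formula for resonances and application to semi-classical
Schr\"odinger operators.
S\'eminaire \'Equations aux d\'eriv\'ees partielles, \'Ecole
polytechnique, 1996--1997, Expos\'e II.

\end{thebibliography}
\end{document}
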